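\documentclass[prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\G}{\mathsf{G}}
\newcommand{\C}{\mathsf{C}}

\begin{document}

\title{Magnetometry of Dynamic Magnetization through Induced Spin Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spin can sense a material that has no stray field by magnetizing it and detecting the field that returns. For one NV$^-$ center in diamond the signal is a shift of the fine-structure splitting, which temperature and electric fields also shift. We show that the same response generates an exchange interaction between spins, set by the trace of their magnetic coupling tensor. This trace vanishes in vacuum. A cycle of global pulses removes all single-spin shifts and the direct dipolar coupling, and retains the exchange at the largest possible strength. For fast ideal pulses, and at equal distance and decoherence, a compact pair is at least $3.2$ times as sensitive as one center, and $N$ centers prepared in a product state are at least $0.87\sqrt N(N-1)$ times as sensitive. No protocol improves on this scaling. The exchange changes sign at a distance independent of the permeability, which can locate the bottom of a magnetically dead layer to $0.1$~\AA\ without knowledge of that permeability.
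\end{abstract}

\maketitle

Single spins in solids now image domain walls, superconducting vortices, and electric currents on the scale of nanometers~\cite{Casola}. The most widely used of these sensors, the NV$^-$ center in diamond, can be polarized and read out optically and controlled with microwaves~\cite{Doherty}. It ordinarily detects a field that the sample already produces. Van Bree and Flatt\'e~\cite{vBF} proposed to detect instead the magnetization that the center itself induces, which shifts its fine-structure splitting $D$ and gives access to paramagnets, diamagnets, and magnetically dead layers. They left better sensitivity and lower probing frequencies as open problems. Their shift is related to the magnetic Casimir-Polder interaction~\cite{Haakh}. Later work extracted the magnon-induced self-energy of NV$^-$ centers from relaxation data~\cite{Fukami}, and showed how a retarded response can be read from the phase of one spin~\cite{WangClerk} or two~\cite{PazSilva,Hosseinabadi}. For a sample that responds promptly, however, these phases come with a background. With one spin the signal has the form of a crystal field, and with two it adds to their direct dipolar coupling. That coupling also dephases any attempt to gain signal from many spins.

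Here we use a part of the response that has neither background. The dipolar coupling tensor of two spins in vacuum is traceless, and a magnetizable body gives it a trace. This is a magnetostatic counterpart of the scalar coupling of nuclear magnetic resonance~\cite{Ramsey,Cherry}. It is known that global pulses can cancel the dipolar coupling and disorder of spin-1 ensembles~\cite{Choi,Zhou,Read}, and that they cannot cancel an isotropic interaction~\cite{Choi}. We show that this remainder measures the sample's permeability, give a cycle that maximizes it, and derive the sensitivity of the resulting magnetometer together with a bound on all competing protocols.

Consider $N$ spins ${\bf J}_i$, with moments $-m{\bf J}_i$ and nonoverlapping spin densities, outside a sample ($m=2\mu_B$ and $\hbar=1$; numerical frequencies are divided by $2\pi$). As in Ref.~\cite{vBF}, we neglect spin-orbit coupling and eddy currents, and describe the sample by a real, frequency-independent relative permeability $\mu_r$. A moment ${\bf m}_j$ produces the induction $\G_{ij}{\bf m}_j$ at spin $i$, where $\G=\G^0+\G^s$ has a vacuum part and a part due to the sample. Leaving out the vacuum self-energy,
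\begin{align}
{\cal H}_{\text{mag}}=\frac12\sum_{i,j}{\bf J}_i\cdot\C_{ij}{\bf J}_j,\qquad \C_{ij}=-m^2\G_{ij}.\label{eq:H}
\end{align}
For one NV$^-$ center at distance $d$ from a half-space, with its axis $z$ along the normal, this adds $D_{\text{mag}}J_z^2$ to the Hamiltonian, with
\begin{align}
D_{\text{mag}}=-r\,\Omega,\quad r=\frac{\mu_r-1}{\mu_r+1},\quad\Omega=\frac{\mu_0\mu_B^2}{16\pi d^3}.\label{eq:D}
\end{align}
Numerically, $\Omega=3.25~\text{MHz}\,(\text{nm}/d)^3$. Equation~(\ref{eq:D}) has the magnitude found in Ref.~\cite{vBF} and the opposite sign. The field energy $\frac12\int{\bf j}\cdot{\bf A}\,d^3x$ used there omits the work that holds the currents fixed~\cite{Jackson}. With the sign given here, a permanent moment is attracted to iron and repelled by a superconductor.

Since $D$ and $D_{\text{mag}}$ multiply the same operator, no pulse sequence on this center can separate them. The smallest shift considered detectable in Ref.~\cite{vBF}, $0.2$~kHz, is also produced by a temperature change of 3~mK~\cite{Acosta}. Moreover, the center is charged and has an electrostatic image. Treat it as an unscreened point charge in a medium of permittivity $\epsilon=5.7$. Placing a conductor at the diamond surface then changes the electric field on it by $e/[8\pi\epsilon_0(\epsilon+1)d^2]$. At $0.35$~Hz\,cm/V~\cite{vanOort}, this shifts $D$ by $0.38~\text{MHz}\,(\text{nm}/d)^2$. At 1~nm that is over a thousand times the magnetic signal of bismuth, and it appears only when the sample is brought close.

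We therefore turn to the terms with $i\neq j$, and define
\begin{align}
\kappa_{ij}=\tfrac13\Tr\C_{ij}=-\tfrac13m^2\Tr\G^s_{ij}.\label{eq:kappa}
\end{align}
The vacuum part drops out for any positions and any shapes of the spin densities. For two spins at distance $d$ from a half-space and a distance $s$ apart,
\begin{align}
\kappa=\frac83D_{\text{mag}}\,\frac{1-u^2/2}{(1+u^2)^{5/2}},\qquad u=\frac{s}{2d}.\label{eq:pair}
\end{align}
We call a probe compact if its size is small compared with $d$, so that $\kappa=\frac83D_{\text{mag}}$. Being a trace, $\kappa$ does not depend on the direction of the NV$^-$ axis, whereas the first-order shift of $D$ vanishes under a (100) surface. For a compact probe $\kappa$ is nonzero near a paramagnet or diamagnet of any shape. These statements and those below are derived in the Supplemental Material.

To isolate $\kappa$, take centers with a common axis~\cite{Michl} in a bias field that resolves their two microwave transitions, and work in the rotating-wave approximation. In the rotating frame define
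\begin{align}
\ket x=\frac{\ket{-1}-\ket{+1}}{\sqrt2},\quad\ket y=i\,\frac{\ket{-1}+\ket{+1}}{\sqrt2},
\end{align}
and $\ket z=\ket0$. Let $S$ permute these states as $x\to y\to z\to x$, and let $Q$ multiply them by $1,\zeta,\zeta^2$, with $\zeta=e^{2\pi i/3}$. We average~\cite{Viola} over the nine Heisenberg-Weyl operations $g=Q^qS^p$, with $p,q\in\{0,1,2\}$. All spins spend a time $\tau$ in each frame $g$, with $q$ running fastest, and then visit the frames in reverse order. The cycle lasts $t_c=18\tau$. The step from $g$ to $g'$ is the unitary $g'g^\dagger$, which can be composed of resonant pulses on the two transitions. The average Hamiltonian is
\begin{align}
\bar{\cal H}=\sum_{i<j}\kappa_{ij}E_{ij},\qquad E=\sum_{\alpha\neq\beta}\ket{\alpha\beta}\bra{\beta\alpha},\label{eq:main}
\end{align}
where $\alpha,\beta\in\{x,y,z\}$. Static shifts from temperature, strain, and electric and magnetic fields are absent, even if they differ between centers. So is the direct dipolar coupling. Without a sample, $\bar{\cal H}=0$.

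The symmetric and antisymmetric combinations of $\ket{xy}$ and $\ket{yx}$ are split by $2\kappa$, which for a compact pair is $16/3$ times the single-center shift. No cycle of global pulses that cancels every vacuum coupling leaves a larger splitting. A finite cycle time changes the probability of a single-center outcome after a time $t<1/(2K)$ by at most
\begin{align}
\frac{\lambda^3t_c^2\,t}{(1-2Kt)^4},\qquad K=\max_i\sum_{j\ne i}|\kappa_{ij}|,\label{eq:error}
\end{align}
where $\lambda$ is the total strength of the terms acting on one center. This bound has no explicit dependence on $N$.

To compare sensitivities, we subject every center to the same independent white magnetic noise, with coherence time $T_2$. We assign the same noise to each binary readout and neglect preparation and readout times. An optimized phase measurement on one center then resolves $\delta D=\sqrt{2e/(T_2T)}$ in a total time $T$. It detects a contrast $\delta r_1=\delta D/\Omega$.

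A pair is prepared in $\ket{xy}$, evolved under the cycle, and projected on $(\ket{xy}-i\ket{yx})/\sqrt2$. This takes a selective pulse and a two-spin gate. Near $\kappa=0$ it resolves
\begin{align}
\delta\kappa\le\sqrt{2/3}\;\delta D,\label{eq:pairsens}
\end{align}
so a compact pair is at least $3.2$ times as sensitive as one center. At $s=d/2$ the factor is still $2.7$.

A larger gain is available with global control alone. All $N$ centers are polarized optically and rotated to $\cos\frac\pi8\ket z+\sin\frac\pi8\ket x$. Under Eq.~(\ref{eq:main}) each acquires a phase proportional to $\sum_j\kappa_{ij}$, because it feels the magnetization induced by all the others. A last pulse maps $(\ket z-i\ket x)/\sqrt2$ to $\ket0$, and the total fluorescence is recorded. For a compact cluster the detection limit is
\begin{align}
\delta r_N\le\frac{\delta r_1}{0.87\,\sqrt N\,(N-1)}.\label{eq:gain}
\end{align}
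Averaged over positions, the signal is the same for centers spread through a ball of any radius $R<d$ whose middle is at distance $d$. Using the centers separately would gain only $\sqrt N$. The $N^{-3/2}$ law is that of nonlinear metrology with product states~\cite{Boixo}. It becomes usable here because Eq.~(\ref{eq:main}) is free of the direct coupling, which exceeds the signal by a factor of order $(d/s)^3/|r|$.

This scaling is optimal. Suppose that every spin component experiences noise at a rate of at least $\gamma$, and that no center is closer to the sample than $d$. Applying the bound of Ref.~\cite{DCS} to the full Hamiltonian~(\ref{eq:H}) gives
\begin{align}
\delta r\ge\frac{1}{N^{3/2}\,\Omega}\sqrt{\frac{\gamma}{32\,T}}\label{eq:limit}
\end{align}
for every protocol, including those with entanglement, ancillas, and error correction. For isotropic noise a compact cluster comes within a factor $19N/(N-1)$ of this limit. For $N\ge20$ it therefore outperforms $N$ separate centers under any single-spin protocol.

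For a numerical comparison we adopt $\delta D=0.2$~kHz in 100~s~\cite{vBF,Toyli}, and require every center to stay 25~nm from the sample. One center then has $\delta r_1=0.96$ and barely detects a perfect diamagnet. A ball with $R=25$~nm containing 100 centers (9~ppm) reaches $\delta r=9\times10^{-3}$, at twice the mean distance. A ball with $R=100$~nm containing 740 centers (1~ppm) reaches $7\times10^{-3}$. The spatial resolution is of order $d$ in each case.

These figures refer to fast ideal pulses and an unchanged $T_2$. A shorter $T_2$ raises $\delta r$ as $T_2^{-1/2}$, and noise common to all centers does not average down as $N^{-1/2}$. Equation~(\ref{eq:error}) is a worst-case bound, and does not by itself certify these figures for microsecond cycles at these densities. Pulse imperfections, $g$-factor anisotropy, wave-function overlap at small separations~\cite{Kortan}, and the diamagnetism of diamond add offsets to $\kappa$, which must be measured with the sample retracted.

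The exchange also exists for other spins. For identical spins of any magnitude $J$ and any common crystal field, a suitable global cycle leaves
\begin{align}
\bar{\cal H}=\frac{2J+1}{4}\sum_{i<j}\kappa_{ij}P_{ij},\label{eq:anyJ}
\end{align}
where $P_{ij}$ swaps two spins. It is observed by preparing the spins in different states. This includes $J=\frac12$, for which the effect of Ref.~\cite{vBF} is absent. A spin-$\frac12$ probe has no fine structure and precesses at its Larmor frequency, so the bias field can place the probing frequency far below $2.87$~GHz.

As an application we return to magnetically dead layers~\cite{Sun}. Their thickness follows from the distance $d$ to the active material once the physical surface has been located. Reference~\cite{vBF} obtains $d$ from the size of $D_{\text{mag}}$, taking $\mu_r\gg1$. A finite permeability multiplies the inferred distance by $r^{-1/3}$. At $d=2.8$~nm the error is 2~\AA\ for $\mu_r=10$ and $0.2$~\AA\ for $\mu_r=100$. In contrast, Eq.~(\ref{eq:pair}) changes sign at
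\begin{align}
d_0=\frac{s}{2\sqrt2},\qquad\left|\frac{\partial\kappa}{\partial d}\right|_{d_0}=\frac{16}{3^{7/2}}\frac{|r|\,\Omega(d_0)}{d_0}.\label{eq:null}
\end{align}
The position of this zero depends only on $s$, which needs to be calibrated once for a given probe. By Eq.~(\ref{eq:pairsens}), in 100~s it is located to $0.094~\text{\AA}/|r|$ for $s=8$~nm ($d_0=2.8$~nm), and to $0.030~\text{\AA}/|r|$ for $s=6$~nm. One center at the same distance has a smaller statistical error, but its systematic errors are much larger. Both methods assume a local permeability with a sharp boundary.

The pair is also well protected at finite $\tau$. With the axes along the normal, a shift of $D$ common to both centers has exactly no effect on the pair measurement, for any $\tau$. A difference $\varepsilon$ between their shifts mimics an exchange of at most $|b|(\varepsilon\tau)^2$, to first order in the direct flip-flop amplitude $b$. For $s=8$~nm we have $|b|=51$~kHz, and the electrostatic shift estimated above is about 50~kHz, a third of $\Omega(d_0)$. Even if all of it acted on only one center, the false exchange at $\tau=50$~ns would be 13~Hz, or $0.007~\text{\AA}/|r|$.

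We have shown that a magnetizable sample induces an exchange interaction between nearby spins, and that global pulses separate it from single-spin shifts and from the direct dipolar coupling. Measuring this exchange in place of the fine-structure splitting removes the leading thermal and electrostatic backgrounds, and gives a detection limit with the optimal dependence on the number of spins. Adapting the cycle to finite pulse widths with the methods of Ref.~\cite{Zhou} is the next step toward an experiment.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}
\textbf{\large Supplemental Material: Magnetometry of dynamic magnetization through induced spin exchange}
\end{center}

\section{Trace of the coupling tensor}

In the Letter we used the fact that only the sample contributes to $\Tr\C_{ij}$. Here we prove this and evaluate the contribution. The induction at moment $i$ is ${\bf B}_i=\sum_j\G_{ij}{\bf m}_j$, and reciprocity gives $\G_{ij}=\G_{ji}^T$. The energy $U$ that generates the torques ${\bf m}_i\times{\bf B}_i$ satisfies $\partial U/\partial{\bf m}_i=-{\bf B}_i$. Hence $U=-\frac12\sum_{i,j}{\bf m}_i\cdot\G_{ij}{\bf m}_j$, which is Eq.~(\ref{eq:H}). In vacuum
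\begin{align}
G^0_{\alpha\beta}({\bf x},{\bf x}')=\frac{\mu_0}{4\pi}\,\partial_\alpha\partial_\beta\frac1{|{\bf x}-{\bf x}'|}.
\end{align}
Its trace vanishes for ${\bf x}\neq{\bf x}'$ by Laplace's equation, and so does its average over any two disjoint spin densities.

Near a half-space with normal ${\bf n}$, a moment ${\bf m}$ at ${\bf x}'$ has the image $r(2{\bf nn}^T-1){\bf m}$ at the mirror point $\tilde{\bf x}'$~\cite{Jackson}. Therefore
\begin{align}
\G^s({\bf x},{\bf x}')=r\,\G^0({\bf x},\tilde{\bf x}')(2{\bf nn}^T-1),\qquad
\Tr\G^s=2r\,{\bf n}\cdot\G^0{\bf n}=\frac{\mu_0r}{2\pi}\frac{2Z^2-s^2}{(Z^2+s^2)^{5/2}},\label{eq:image}
\end{align}
where $Z$ is the sum of the two distances to the interface and $s$ is the lateral separation. Setting $Z=2d$ gives Eq.~(\ref{eq:pair}), and differentiating at $u^2=2$ gives Eq.~(\ref{eq:null}). At coincident points $\G^s=(\mu_0r/32\pi d^3)(1+{\bf nn}^T)$, so the single-spin term is $D_{\text{mag}}({\bf J}\cdot{\bf n})^2$ plus a constant. If the NV$^-$ axis is tilted by $\vartheta$, the first-order shift of $D$ is $\frac12(3\cos^2\vartheta-1)D_{\text{mag}}$, which is zero for a (100) surface.

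The trace in Eq.~(\ref{eq:image}) is harmonic in ${\bf x}$ and in ${\bf x}'$ outside the sample. By the mean-value theorem, its average over two independent positions in a ball equals its value with both points at the middle. The mean exchange in a ball is thus exactly $\frac83D_{\text{mag}}$.

Now let the sample have any shape and a susceptibility $\chi({\bf x})>-1$. A moment ${\bf m}$ with vacuum field ${\bf H}_0$ induces ${\bf M}=\chi{\bf H}$, where ${\bf H}={\bf H}_0-\nabla\psi$ and $\nabla^2\psi=\nabla\cdot{\bf M}$. Partial integration gives $\int{\bf M}\cdot\nabla\psi=\int|\nabla\psi|^2$. Together with reciprocity this yields
\begin{align}
\frac{{\bf m}\cdot\G^s{\bf m}}{\mu_0}=\int{\bf M}\cdot{\bf H}_0\,d^3x
=\int\left(\chi|{\bf H}|^2+|\nabla\psi|^2\right)d^3x
=\int\left(\chi|{\bf H}_0|^2-(1+\chi)|\nabla\psi|^2\right)d^3x .
\end{align}
The second integral is positive for a paramagnet and the third is negative for a diamagnet. The three eigenvalues of $\G^s({\bf x},{\bf x})$ therefore share the sign of $\chi$, and cannot cancel in the trace.

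\section{Exchange Hamiltonian -- spin 1}

In the Letter we stated that the cycle produces Eq.~(\ref{eq:main}). Here we derive it for an arbitrary real tensor $\C$. Let $E_M$ be the nominal energy of $\ket{J_z=M}$. We choose the bias field so that the six sums $E_M+E_{M'}$ differ by much more than the couplings, the local shifts, and $1/\tau$. The rotating-wave approximation then connects $\ket{M,M'}$ only to itself and to $\ket{M',M}$. Using $\bra0{\bf J}\ket{\pm1}=(1,\pm i,0)/\sqrt2$ and $\bra{-1}{\bf J}\ket{+1}=0$, the interaction ${\bf J}_1\cdot\C{\bf J}_2$ becomes
\begin{align}
H_{12}&=a\,J_{1z}J_{2z}+\sum_\pm\big(b_\pm\ket{0,\pm1}\bra{\pm1,0}+\text{H.c.}\big),\label{eq:sec}\\
a&=C_{zz},\qquad b_\pm=\tfrac12\left[C_{xx}+C_{yy}\mp i(C_{xy}-C_{yx})\right].
\end{align}
With $b=\frac12(b_++b_-)$ we have $a+2b=\Tr\C$.

In frame $g$ a single-spin term $h$ becomes $S^{-p}Q^{-q}hQ^qS^p$. The average over $q$ removes its off-diagonal elements in the basis $x,y,z$, and the average over $p$ makes its diagonal elements equal. Every single-spin term therefore averages to a constant.

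For two spins, the average over $q$ keeps only matrix elements within the eigenspaces of $Q\otimes Q$. These are spanned by
\begin{align}
\{\ket{xx},\ket{yz},\ket{zy}\},\qquad\{\ket{zz},\ket{xy},\ket{yx}\},\qquad\{\ket{yy},\ket{zx},\ket{xz}\}.
\end{align}
The operator $H_{12}$ conserves the number of spins in $\ket z$, so it does not connect the first state of a set to the other two. Its diagonal elements vanish, because $J_z=i(\ket y\bra x-\ket x\bra y)$ and the flip-flop terms move each spin into or out of $\ket z$. The only elements left are
\begin{align}
\bra{yx}H_{12}\ket{xy}=a,\qquad\bra{zy}H_{12}\ket{yz}=\bra{xz}H_{12}\ket{zx}=b,\label{eq:elements}
\end{align}
and their conjugates. The average over $p$ permutes these three and replaces each by $(a+2b)/3=\kappa$. Summing over pairs proves Eq.~(\ref{eq:main}).

To see that the strength is maximal, take any cycle of global pulses that cancels every vacuum coupling. Its average is linear in $\C$, and the vacuum tensors span the symmetric traceless matrices. For symmetric $\C$, as for a compact pair, the average is therefore the same as for $\C=\kappa\,\mathsf 1$. In that case $a=b_\pm=\kappa$, and $H_{12}$ has eigenvalues $0$ and $\pm\kappa$. Averaging over unitary conjugations cannot increase the norm, so no splitting exceeds $2|\kappa|$. Since $E$ has eigenvalues $0$ and $\pm1$, our cycle attains this value.

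\section{Exchange Hamiltonian -- arbitrary spin}

In the Letter we gave Eq.~(\ref{eq:anyJ}) for spins with $n=2J+1$ levels. To derive it, choose finitely many frames and dwell times whose average over $g\otimes g$ equals the average over all of U($n$). Such a weighted unitary 2-design exists by Carath\'eodory's theorem. Single-spin terms then average to constants. The averaged interaction commutes with every $g\otimes g$, so by Schur-Weyl duality it has the form $c_0+c_1P$.

Conjugation by $g\otimes g$ preserves $\Tr H$ and $\Tr(HP)$. So does the rotating-wave approximation, which for identical spins is itself an average of such conjugations. We may thus evaluate both traces on $H={\bf J}_1\cdot\C{\bf J}_2$:
\begin{align}
c_0n^2+c_1n=0,\qquad c_0n+c_1n^2=\sum_{\alpha,\beta}C_{\alpha\beta}\Tr(J_\alpha J_\beta)=\frac{n(n^2-1)}{12}\Tr\C .
\end{align}
The solution is $c_1=n\Tr\C/12=n\kappa/4$.

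\section{Sensitivity of a pair and of a cluster}

In the Letter we compared three measurements under the same noise. Here we calculate their detection limits for $t_c\to0$. Each center has Lindblad operators $\sqrt{\gamma_\perp}J_x$, $\sqrt{\gamma_\perp}J_y$, and $\sqrt{\gamma_\parallel}J_z$. In the rotating-wave approximation the first two become jumps $0\leftrightarrow\pm1$, or equivalently $z\leftrightarrow x$ and $z\leftrightarrow y$, each at rate $\gamma_\perp$. The coherence between $\ket0$ and $\ket{-1}$ decays at the rate $1/T_2=(\gamma_\parallel+3\gamma_\perp)/2$.

We assign each binary readout its maximal variance $\frac14$. A common readout inefficiency cancels from the ratios. For one center, the outcome probability has slope $\frac12te^{-t/T_2}$ with respect to $D$. After $T/t$ repetitions the uncertainty is $e^{t/T_2}/\sqrt{tT}$, with minimum $\delta D=\sqrt{2e/(T_2T)}$ at $t=T_2/2$.

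Under $Q^q$ the two terms of $J_z$ acquire a relative phase $\zeta^{2q}$. The average over $q$ therefore turns dephasing into independent jumps $x\leftrightarrow y$ at rate $\gamma_\parallel$. The average over $p$ then gives all six jumps $\ket\alpha\bra\beta$ the rate
\begin{align}
w=\frac{\gamma_\parallel+2\gamma_\perp}{3}\le\frac{2}{3T_2}.\label{eq:w}
\end{align}
Single-center coherences decay at the rate $2w$, and population differences at $3w$.

For a pair starting in $\ket{xy}$, the coherence $c=\bra{xy}\rho\ket{yx}$ obeys
\begin{align}
\dot c=-4wc+i\kappa\,(p_{xy}-p_{yx}),
\end{align}
where $p_{\alpha\beta}$ are populations. These have no term linear in $\kappa$. At $\kappa=0$ a center is found in its initial state with probability $(1+2\eta)/3$ and in each other state with probability $(1-\eta)/3$, where $\eta=e^{-3wt}$. Hence
\begin{align}
p_{xy}-p_{yx}=\eta\,\frac{2+\eta}{3}\ge\eta^{4/3}=e^{-4wt},
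\end{align}
by the inequality of arithmetic and geometric means. The measured probability is $\frac12(p_{xy}+p_{yx})+\operatorname{Im}c$, so its slope at $\kappa=0$ is at least $te^{-4wt}$. Choosing $t=1/(8w)$ gives $\delta\kappa\le\sqrt{2ew/T}$. With Eq.~(\ref{eq:w}) this is Eq.~(\ref{eq:pairsens}).

For a cluster, let every center start in $\cos\frac\theta2\ket z+\sin\frac\theta2\ket x$. At $r=0$ the state remains a product of identical density matrices $\rho$, with
\begin{align}
\rho_{zx}=\tfrac12\sin\theta\,e^{-2wt},\qquad\rho_{zz}-\rho_{xx}=\cos\theta\,e^{-3wt}.
\end{align}
If $\rho_d$ is the diagonal part of $\rho$, then $\Tr_j[E_{ij},\rho\otimes\rho]=[\rho-\rho_d,\rho]=-[\rho_d,\rho]$. The first-order correction $\sigma$ to the state of center $i$ therefore has no diagonal part, and
\begin{align}
\dot\sigma_{zx}=-2w\,\sigma_{zx}+i\sum_{j\ne i}\kappa_{ij}\,(\rho_{zz}-\rho_{xx})\,\rho_{zx}.
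\end{align}
The probability of the outcome $(\ket z-i\ket x)/\sqrt2$ changes by $\operatorname{Im}\sigma_{zx}$. For $\theta=\pi/4$ the mean number of bright centers thus changes by
\begin{align}
\frac{N(N-1)\,\bar\kappa}{4}\;e^{-2wt}\;\frac{1-e^{-3wt}}{3w},
\end{align}
where $\bar\kappa$ is the mean of $\kappa_{ij}$ over pairs. This is the exact linear response for any positions. At $r=0$ the centers are independent, so the standard deviation of the count is at most $\sqrt N/2$. Choosing $t=1/(6w)$ gives
\begin{align}
\delta\bar\kappa\le\frac{\sqrt6\,e^{1/3}}{1-e^{-1/2}}\,\frac{\sqrt{w/T}}{\sqrt N(N-1)}
<\frac{8.69\sqrt{w/T}}{\sqrt N(N-1)}<\frac{3.05\,\delta D}{\sqrt N(N-1)}.\label{eq:cluster}
\end{align}
Inserting $|\bar\kappa|=\frac83|r|\Omega$ proves Eq.~(\ref{eq:gain}).

\section{Sensitivity limit}

In the Letter we claimed that no protocol has better scaling. We use the following result of Ref.~\cite{DCS}. Let a probe have Hamiltonian $rH'$ and $r$-independent Lindblad operators $L_k$, with $H'=\sum_{k,l}h_{kl}L_k^\dagger L_l$ for a Hermitian matrix $h$. Then every adaptive protocol of duration $T$, with arbitrary controls and ancillas, has quantum Fisher information
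\begin{align}
F\le4T\,\Big\|\sum_kA_k^\dagger A_k\Big\|,\qquad A_k=\sum_lh_{kl}L_l .
\end{align}
Any locally unbiased estimate has $\delta r\ge F^{-1/2}$.

The crystal field and the vacuum couplings do not depend on $r$ and count as controls. The rest of Eq.~(\ref{eq:H}) is $rH'$, with $H'=\frac12\sum_{i,j}{\bf J}_i\cdot{\mathsf c}_{ij}{\bf J}_j$ and ${\mathsf c}_{ij}=-m^2\G^s_{ij}/r$, including $i=j$. Every image is at least $2d$ from every center, so Eq.~(\ref{eq:image}) gives
\begin{align}
\|{\mathsf c}_{ij}\|\le\frac{\mu_0m^2}{4\pi}\frac{2}{(2d)^3}=4\Omega .
\end{align}
Take $L_{i\alpha}=\sqrt{\gamma_\alpha}J_{i\alpha}$ with $\gamma_\alpha\ge\gamma$, and $h_{i\alpha,j\beta}=({\mathsf c}_{ij})_{\alpha\beta}/(2\sqrt{\gamma_\alpha\gamma_\beta})$. Then $A_{i\alpha}=\sum_j({\mathsf c}_{ij}{\bf J}_j)_\alpha/(2\sqrt{\gamma_\alpha})$. As a column of three operators, ${\bf J}_j$ has norm $\sqrt{J(J+1)}=\sqrt2$. The triangle inequality gives
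\begin{align}
F\le\frac{2T}{\gamma}\sum_i\Big(\sum_j\|{\mathsf c}_{ij}\|\Big)^2\le\frac{32N^3\Omega^2T}{\gamma},
\end{align}
which is Eq.~(\ref{eq:limit}).

For isotropic noise $w=\gamma$, and Eq.~(\ref{eq:cluster}) gives $\delta r_N<3.26\sqrt{\gamma/T}/[\Omega\sqrt N(N-1)]$. This is less than $18.5N/(N-1)$ times the limit. For $N$ separate centers the Fisher information is at most $32N\Omega^2T/\gamma$. The cluster does better once $N-1>18.5$.

\section{Finite cycle time}

In the Letter we bounded the corrections to the average Hamiltonian. Here we derive those bounds for instantaneous pulses and single-spin terms $h_i$ that are constant during one shot. Let ${\cal L}(t)$ be the Heisenberg-picture generator in the frame of the pulses, including noise, and let $\bar{\cal L}$ be its cycle average. With $L_{ik}$ the Lindblad operators of center $i$, define
\begin{align}
\lambda=2\max_i\Big(\|h_i\|+\sum_{j\neq i}\|H_{ij}\|+\sum_k\|L_{ik}\|^2\Big).
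\end{align}
Acting on an operator $O$ supported on $\ell$ centers, either generator gives a sum of operators on at most $\ell+1$ centers, whose norms add up to at most $\lambda\ell\|O\|$.

The propagator obeys $\dot\Phi=\Phi{\cal L}(t)$. Iterating three times gives, for one cycle,
\begin{align}
\Phi_c=1+t_c\bar{\cal L}+\int_{t_2<t_1}{\cal L}(t_2){\cal L}(t_1)+\int_{t_3<t_2<t_1}\Phi(t_3){\cal L}(t_3){\cal L}(t_2){\cal L}(t_1),
\end{align}
with all times integrated over $[0,t_c]$. Since ${\cal L}(t_c-t)={\cal L}(t)$, the double integral equals $\frac12t_c^2\bar{\cal L}^2$. The first three terms thus agree with those of $\bar\Phi_c=e^{t_c\bar{\cal L}}$. Both propagators are contractions in operator norm, so bounding the two remainders gives
\begin{align}
\|(\Phi_c-\bar\Phi_c)O\|\le\tfrac13(\lambda t_c)^3\,\ell(\ell+1)(\ell+2)\,\|O\|.
\end{align}

Now let $O$ be a single-center projector minus $\frac12$, so that $\|O\|=\frac12$. Expand $e^{t'\bar{\cal L}}O$, for $t'\le t$, in powers of the exchange. The single-center noise increases neither norms nor supports, and $\|E\|=1$. The term of order $k$ is therefore a sum of operators on at most $k+1$ centers, with total norm at most $(2K)^kk!\,(t^k/k!)\|O\|=(2Kt)^k\|O\|$. For $\nu=t/t_c$ cycles we use
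\begin{align}
\Phi_c^\nu-\bar\Phi_c^\nu=\sum_{l=0}^{\nu-1}\Phi_c^{\nu-1-l}(\Phi_c-\bar\Phi_c)\bar\Phi_c^{\,l},
\end{align}
and obtain
\begin{align}
\|(\Phi_c^\nu-\bar\Phi_c^\nu)O\|\le\frac{\nu(\lambda t_c)^3}{6}\sum_{k\ge0}(k+1)(k+2)(k+3)(2Kt)^k=\frac{\lambda^3t_c^2\,t}{(1-2Kt)^4}.
\end{align}
This is Eq.~(\ref{eq:error}).

More can be said about the coherent evolution of a pair with axes along the normal. There $C_{xy}=C_{yx}$, so $b_+=b_-=b$. Let the single-spin terms be $\varepsilon_1J_{1z}^2+\varepsilon_2J_{2z}^2$, and put $\varepsilon=\varepsilon_1-\varepsilon_2$. The span of $\ket{xy}$ and $\ket{yx}$ is then invariant in every frame. By Eq.~(\ref{eq:elements}), the Hamiltonian on this span is, up to constants,
\begin{align}
a\sigma_1\quad(p=0),\qquad b\sigma_1+\tfrac12\varepsilon\sigma_3\quad(p=1),\qquad b\sigma_1-\tfrac12\varepsilon\sigma_3\quad(p=2),
\end{align}
independently of $q$, where $\sigma_1$ and $\sigma_3$ are Pauli matrices. For $\varepsilon=0$ these operators commute. The cycle propagator is then exactly $e^{-i\kappa t_c\sigma_1}$ up to a phase, for any $\tau$ and any common shift.

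For $\varepsilon\neq0$, transform away the $\sigma_3$ terms. The off-diagonal element acquires a phase $\phi(t)$ that vanishes whenever $p=0$. During the remaining intervals $\phi$ runs linearly from $0$ to $3\varepsilon\tau$ and back, and then to $-3\varepsilon\tau$ and back. To first order in $at_c$ and $bt_c$, and to all orders in $\varepsilon$, the exchange is therefore
\begin{align}
\kappa_{\text{eff}}=\frac13\left[a+2b\,\frac{\sin3\varepsilon\tau}{3\varepsilon\tau}\right].
\end{align}
Since $|1-\sin v/v|\le v^2/6$, it follows that $|\kappa_{\text{eff}}-\kappa|\le|b|(\varepsilon\tau)^2$.

\end{document}
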